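\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
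\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Z}{Z}
\let\eps=\epsilon
\let\vhi=\varphi

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Weight modules and the inductive condition for type $\mathsf A$]{Weight modules and the inductive blockwise Alperin weight condition for type $\mathsf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Feng, Li and Zhang that $\PSL_n(q)$ and $\PSU_n(q)$ satisfy the inductive blockwise Alperin weight condition. The condition follows from a relation between a simple module and a weight module. One application of the Bonnaf\'e--Rouquier equivalence shows that this relation holds for every such pair in a block of a general linear or unitary group. This allows us to correct the known block-free bijection for the special groups.
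\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$. Alperin's weight conjecture predicts the number of irreducible Brauer characters of an $\ell$-block from local data. A \emph{weight} of a finite group $G$ consists of an $\ell$-subgroup $Q$ and a defect zero character $\vhi$ of $\N_G(Q)/Q$. It belongs to the block of $G$ induced from the block of $\N_G(Q)$ containing $\vhi$. We write $\Alp(G)$ for the set of conjugacy classes of weights, and $\Alp(B)$ for those belonging to a block $B$.

\begin{conj}[Alperin \cite{Al87}]
Every block $B$ of a finite group satisfies $|\IBr(B)|=|\Alp(B)|$.
\end{conj}

Navarro and Tiep \cite{NT11} reduced the block-free form of the conjecture to simple groups, and Sp\"ath \cite{Sp13} did the same for the form above. Her \emph{inductive blockwise Alperin weight (BAW) condition} asks for an equivariant bijection that respects Clifford theory and block induction in overgroups. It is known, for instance, in defining characteristic \cite{Sp13} and for alternating, Suzuki and Ree groups \cite{Ma14}. The preprint \cite{Zh26} treats types $\mathsf B$ and $\mathsf C$, with type $\mathsf A$ as an input. A proof of the numerical conjecture for all finite groups has been announced in \cite{OAI26}. The inductive condition is a stronger assertion, and we do not use that work.

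Our purpose is to reprove the following result.

\begin{mainthm}[Feng--Li--Zhang \cite{FLZd}]\label{main}
Every simple group $\PSL_n(q)$ or $\PSU_n(q)$ satisfies the inductive BAW condition at every prime dividing its order.
\end{mainthm}

Put $G=\SL_n(\eps q)$ and $\tG=\GL_n(\eps q)$, where $\eps=-1$ indicates the unitary groups, and let $\ell\nmid q$. Feng, C.~Li and Zhang \cite{FLZa} constructed an equivariant bijection $\Omega_0:\IBr(G)\to\Alp(G)$. Their construction does not control blocks, because a block of $\tG$ may cover several blocks of $G$. Some cases of this problem were settled in \cite{FLZb}. The general solution in \cite{FLZd} starts from the reduction to strictly quasi-isolated blocks in \cite{FLZc}. It then applies the Bonnaf\'e--Dat--Rouquier equivalence for disconnected centralisers to Levi subgroups constructed by Ruhstorfer \cite{Ru21}, extends global and local bimodules to groups of automorphisms, and lifts weight bijections through normal subgroups. An induction on the rank leads back to the unipotent blocks of \cite{FLZb}.

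We work in $\tG$ instead, where centralisers of semisimple elements are connected. We replace each weight by its Green correspondent, a \emph{weight module}. The Clifford-theoretic part of the inductive condition then follows from a relation between two modules of one block, which we call being \emph{linked} (\S\ref{ss:links}). This relation only sees outer automorphisms of the block algebra. Let $D$ be the group of field and graph automorphisms of $\tG$, and let $T$ be the group of linear Brauer characters of $\tG/G$.

\begin{mainthm}\label{GL}
Let $\ell\nmid q$. Any simple module and any weight module in the same block of $\GL_n(\eps q)$ are linked with respect to their common stabiliser in $T\rtimes D$.
\end{mainthm}

No bijection appears in this statement, and its proof needs no classification of weights. For unipotent blocks it is a short extension argument. The general case follows in one step from the Bonnaf\'e--Rouquier equivalence. We only need the Deligne--Lusztig complex to be \emph{stable} under automorphisms: the obstruction to extending it affects both modules equally and cancels. Clifford theory for the cyclic group $\tG/G$ then tells us which $\tG$-conjugate of $\Omega_0(\psi)$ to assign to $\psi$.

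Thus quasi-isolated blocks, the induction on the rank, the extension of bimodules and the blockwise criterion of \cite{BS22} all drop out. We keep two substantial inputs of the earlier proof: the Jordan decomposition of \cite{BR03,BDR17}, now only for $\tG$ (Theorem~\ref{BDR}), and the bijections of \cite{FLZa} (Theorem~\ref{FLZ}). As in \cite{FLZd}, the defining characteristic and the eight groups with exceptional Schur multiplier are quoted from the literature.

Several ideas have precedents. Weight modules go back to Alperin \cite{Al87}. Links repackage Dade's Clifford extensions \cite{Da73}. Marcus and Minuta \cite{MM20} derive block isomorphisms of triples from graded equivalences compatible with the Brauer map and treat wreath products; Section~\ref{sec:links} is close to their work. Lemma~\ref{basic}(iii) is the device of \cite[Lemma~3.2]{CS15}. Transporting weights along the Jordan decomposition is the idea of \cite{FLZc}, building on \cite{Ru20}. Our version uses an isometry argument in the spirit of \cite{BP20}, and Rickard's endosplit resolutions \cite{Ri96} as studied in \cite{Mi24}.

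Section~\ref{sec:pre} fixes notation. Section~\ref{sec:links} develops links for arbitrary finite groups. Theorem~\ref{GL} is proved in Section~\ref{sec:GL} and Theorem~\ref{main} in Section~\ref{sec:SL}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $k$ be an algebraically closed field of characteristic $\ell$. Modules are finite-dimensional, and a block is a block algebra $B=kGb$. We identify $\IBr(G)$ with the set of isomorphism classes of simple $kG$-modules. If a group $A$ acts on an algebra, then $A_U$ is the stabiliser of the isomorphism class of a module $U$. A linear character $\zeta:G\to k^\times$ acts on $kG$ by the \emph{twist} $x\mapsto\zeta(x)x$ for $x\in G$. We use \cite{Na98,Lin18} for standard facts.

\subsection{Weight modules}
For an $\ell$-permutation $kG$-module $U$ and an $\ell$-subgroup $Q$, let
\[U(Q)=U^Q\Big/\sum_{R<Q}\Tr_R^Q(U^R)\]
be the Brauer construction, and let $\br_Q$ be the Brauer homomorphism. By \cite{Br85}, $U\mapsto U(Q)$ is the Green correspondence between indecomposable $\ell$-permutation modules with vertex $Q$ and indecomposable projective $k[\N_G(Q)/Q]$-modules. It preserves multiplicities as direct summands.

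We regard a weight character $\vhi$ as a simple projective $k[\N_G(Q)/Q]$-module. The \emph{weight module} of $(Q,\vhi)$ is the corresponding module $W$, so $W(Q)=\vhi$. This identifies $\Alp(G)$ with the set of isomorphism classes of weight modules, compatibly with blocks, automorphisms and twists.

\subsection{Semilinear maps}
Let $\alpha$ be an automorphism of an algebra $\Lambda$. An \emph{$\alpha$-map} of a module $U$ is a linear map $f:U\to U$ with $f(xv)=\alpha(x)f(v)$ for $x\in\Lambda$ and $v\in U$. A bijective one is an \emph{$\alpha$-automorphism}. An \emph{$\alpha$-intertwiner} is an element $u\in\Lambda$ with $ux=\alpha(x)u$ for all $x$; it acts on every module as an $\alpha$-map.

An endomorphism $f$ of an indecomposable module has a single eigenvalue $\rho(f)$, and $\rho$ is an algebra homomorphism. If $\rho(f)=1$, then $f$ has $\ell$-power order, so it is killed by every homomorphism to $k^\times$.

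\begin{lem}\label{int}
\begin{enumerate}[\rm(i)]
\item Let $\alpha\in\Aut(kG)$ have finite order. If an $\alpha$-intertwiner $u$ acts bijectively on some non-zero module of a block $B=kGb$, then $\alpha(b)=b$ and $ub$ is a unit of $B$ inducing $\alpha$.
\item Let $G\unlhd A$ and $a\in\N_A(Q)$, and let $U$ be an $\ell$-permutation $kG$-module. Every $a$-map $f$ of $U$ induces an $a$-map $f(Q)$ of $U(Q)$. An $a$-intertwiner $u\in kG$ induces multiplication by the $a$-intertwiner $u_Q:=a\br_Q(a^{-1}u)\in k\N_G(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $b\alpha(b)u=ub\ne0$, so $\alpha(b)=b$. A power of $ub$ is a non-nilpotent element of the local ring $\Z(B)$, hence a unit.

(ii) The first claim is clear. The element $a^{-1}u$ centralises $G$. It differs from $\br_Q(a^{-1}u)$ by a combination of sums $\Tr_R^Q(y)$ with $R<Q$ and $y\in a^{-1}G$. Finally $a\Tr_R^Q(y)$ maps $U^Q$ into the image of the trace from $aRa^{-1}$.
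\end{proof}

\section{Links and modular character triples}\label{sec:links}

\subsection{Links}\label{ss:links}
Let a finite group $A$ act on a block $B$, and let $U,V$ be $A$-stable indecomposable $B$-modules. Let $\cE_A(U,V)$ be the group of triples $(a,f,g)$, where $a\in A$ and $f,g$ are $a$-automorphisms of $U,V$. A \emph{link} is a homomorphism $\delta:\cE_A(U,V)\to k^\times$ such that
\begin{enumerate}[\rm(L1)]
\item $\delta(1,\lambda,\mu)=\lambda^{-1}\mu$ for all $\lambda,\mu\in k^\times$;
\item $\delta(a,u,u)=1$ whenever $a$ acts on $B$ as conjugation by $u\in B^\times$.
\end{enumerate}
If a link exists, we call $U$ and $V$ \emph{linked} and write $U\sim_AV$. This notation includes the assertion that they lie in the same block.

Condition (L1) gives $\delta(1,f,g)=\rho(f)^{-1}\rho(g)$. A central unit of $B$ has the same eigenvalue on $U$ and $V$, so it suffices to check (L2) for one unit $u$ inducing $a$.

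\begin{lem}\label{basic}
\begin{enumerate}[\rm(i)]
\item The relation $\sim_A$ is symmetric and transitive, passes to subgroups of $A$, and depends only on the image of $A$ in $\Out(B)$.
\item If $\dim\Hom_B(U,V)=1$, then $U\sim_AV$.
\item Let $A_0\unlhd A$ with $A/A_0$ abelian. If a homomorphism $\delta$ satisfies {\rm(L1)}, and satisfies {\rm(L2)} for $a\in A_0$, then $U\sim_AV$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Links can be inverted and restricted. They compose by the formula $\delta_1(a,f,g)\delta_2(a,g,h)$, which does not depend on $g$. For the last claim, form the group of triples $(\alpha,f,g)$ with $\alpha\in\Aut(B)$, and divide by the normal subgroup of all $(\ad u,u,u)$. Condition (L2) says that $\delta$ factors through the image of $\cE_A(U,V)$ in this quotient. That image depends only on the image of $A$ in $\Out(B)$.

(ii) Take the character of the action $h\mapsto ghf^{-1}$ on $\Hom_B(U,V)$.

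(iii) The map $a\mapsto\delta(a,u,u)$ is a character of the group of elements of $A$ that act as inner automorphisms. It is trivial on those in $A_0$, so it extends to a character $\lambda$ of $A/A_0$. Then $\delta\lambda^{-1}$ is a link.
\end{proof}

\subsection{Block isomorphisms}
Let $(A,G,\psi)$ and $(N,G\cap N,\vhi)$ be modular character triples with $A=GN$. Recall from \cite{Sp17} that $(A,G,\psi)\geqslant_b(N,G\cap N,\vhi)$ means the following. The group $N$ contains the centraliser in $A$ of a defect group of the block of $\vhi$, and there are associated projective representations $\cP$ and $\cP'$ such that:
\begin{itemize}
\item their factor sets agree on $N$, and their scalars agree on $\C_A(G)$;
\item for $G\le J\le A$ and every irreducible projective representation $\cQ$ of $J/G$ with the inverse factor set, the block of $\cQ\otimes\cP'|_{J\cap N}$ induces to that of $\cQ\otimes\cP|_J$.
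\end{itemize}

Let $X$ be the universal $\ell'$-covering group of a simple group $S$. By \cite[Thm.~4.4]{Sp17}, the inductive BAW condition for $S$ and $\ell$ asks for a block-preserving $\Aut(X)$-equivariant bijection $\IBr(X)\to\Alp(X)$ such that, whenever $\psi$ is sent to the class of $(Q,\vhi)$,
\begin{equation}\label{ibaw}
(\Gamma,\overline X,\psi)\geqslant_b(\N_\Gamma(\overline Q),\N_{\overline X}(\overline Q),\vhi).
\end{equation}
Here bars denote images modulo $\Z(X)\cap\ker\psi$, and $\Gamma=\overline X\rtimes\Aut(X)_\psi$.

\begin{prop}\label{triples}
Let $G\unlhd A$, let $\psi$ be a simple $kG$-module, and let $W$ be the weight module of $(Q,\vhi)$. If $\psi\sim_AW$, then $(A,G,\psi)\geqslant_b(\N_A(Q),\N_G(Q),\vhi)$.
\end{prop}

\begin{proof}
Put $N=\N_A(Q)$. As $W$ is $A$-stable, $A=GN$ and $N$ fixes $\vhi$. Every defect group of the block of $\vhi$ contains $Q$, so its centraliser lies in $N$.

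Let $\delta$ be a link, and let $\cP$ be associated with $\psi$. For $a\in N$ choose $g_a$ with $\delta(a,\cP(a),g_a)=1$, and put $\cP'(a)=g_a(Q)$. This does not depend on the choice, since $W(Q)$ is simple. By (L1), $\cP'$ has the same factor set as $\cP|_N$. By (L2), it restricts to $\vhi$ on $\N_G(Q)$.

Extend $\cP$ and $\cP'$ linearly. Let $z\in kA$ centralise $G$ and be supported on one coset $Ga$, with $a\in N$. We claim that $\cP(z)$ and $\cP'(\br_Qz)$ are the same scalar. The element $u=za^{-1}$ is an $a^{-1}$-intertwiner. By Lemma~\ref{int}(ii), the two operators are the scalars $\rho(u\cP(a))$ and $\rho(ug_a)$. If either is non-zero, then Lemma~\ref{int}(i) and (L2) give
\[\delta(1,u\cP(a),ug_a)=\delta(a^{-1},u,u)\,\delta(a,\cP(a),g_a)=1.\]
This proves the claim.

Taking $z\in\C_A(G)$ gives the condition on scalars. Now let $z\in\Z(kJ)$, and apply the claim to its components on the cosets of $G$. We find that $z$ acts in $\cQ\otimes\cP$ by the same scalar as $\br_Q(z)$ acts in $\cQ\otimes\cP'$. This is the required block induction, by \cite[Thm.~4.14]{Na98}.
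\end{proof}

\subsection{Direct products}

\begin{lem}\label{prod}
Let $A$ act on a block $B=\bigotimes_iB_i$ of a direct product, permuting the factors $B_i$. Suppose that $A$ stabilises $U=\bigotimes U_i$ and $V=\bigotimes V_i$. If $U_i\sim_{A_i}V_i$ for all $i$, where $A_i$ is the stabiliser of $i$, then $U\sim_AV$.
\end{lem}

\begin{proof}
Choose a link $\delta_i$ for one index $i$ in each $A$-orbit. For $j$ in that orbit, fix an element of $A$ taking $i$ to $j$. Use it to identify $B_j,U_j,V_j$ with $B_i,U_i,V_i$, and put $\delta_j=\delta_i$. Then $a\in A$ acts as $\pi\circ\bigotimes a_j$, where $\pi$ permutes the factors and $a_j$ lies in the corresponding $A_i$. Set
\[\delta\bigl(a,\ \pi\circ\textstyle\bigotimes f_j,\ \pi\circ\bigotimes g_j\bigr)=\prod_j\delta_j(a_j,f_j,g_j).\]
By (L1) this is a well-defined character of a subgroup of $\cE_A(U,V)$ that maps onto $A$. For $a=1$ it agrees with the invariant character $(1,f,g)\mapsto\rho(f)^{-1}\rho(g)$. So it extends to a character of $\cE_A(U,V)$ satisfying (L1).

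Suppose that $a$ acts as an inner automorphism. Then it fixes each ideal $J(B_j)B$, so it fixes every $j$ for which $B_j$ is not simple. On such a factor it is inner, by the Krull--Schmidt theorem applied to $B$ as a $B_j$-bimodule. Let $u_j\in B_j^\times$ induce it, and take $f_j$ and $g_j$ to be the actions of $u_j$. On the simple factors we may take $U_j=V_j$ and $f_j=g_j$; here every bijective linear map is the action of a unit, on a single factor and on their tensor product alike. With these choices, $\pi\circ\bigotimes f_j$ and $\pi\circ\bigotimes g_j$ are the actions of one unit of $B$ inducing $a$. All the values $\delta_j(a_j,f_j,g_j)$ are $1$, so (L2) holds.
\end{proof}

\subsection{Splendid equivalences}
Let $L\le G$, and let $B$ and $B'$ be blocks of $G$ and $L$. Let $C$ be a splendid Rickard complex of $B$-$B'$-bimodules without contractible summands. Thus its terms are $\ell$-permutation bimodules whose summands have vertices in the diagonal $\Delta L$. Assume that $C$ has a single non-zero cohomology bimodule $M$, and that $M$ induces a Morita equivalence.

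\begin{prop}\label{transfer}
Let $A$ act on $kG$ and $kL$ by composites of group automorphisms and twists, stabilising $B$ and $B'$. Assume that for each $a\in A$ the complex $C$ has an $a$-automorphism, semilinear on both sides. If every $A$-stable simple module of $B'$ is linked to every $A$-stable weight module of $B'$, then the same holds for $B$.
\end{prop}

\begin{proof}
Let $\psi$ be a simple module and $W$ a weight module of $B$, both $A$-stable. The simple module $\psi'=\Hom_B(M,\psi)$ and the complex $X=\Hom_B^\bullet(C,W)\cong C^*\otimes_BW$ are $A$-stable. We first find a weight module in $X$.

Let $m$ be the order of a vertex of $W$. Let $\cT(B)$ be the category of $\ell$-permutation $B$-modules whose summands have vertices of order at most $m$, modulo the maps factoring through those with vertices of order less than $m$. By the Green correspondence for homomorphisms, the Brauer constructions embed $\cT(B)$ fully faithfully in the product of the categories of projective $k[\N_G(R)/R]$-modules. Here $R$ runs over representatives of the classes of subgroups of order $m$. Hence the form $\langle U,V\rangle=\dim\Hom_{\cT(B)}(U,V)$ on the Grothendieck group is the scalar product of virtual projective characters. A virtual projective character of norm $1$ is, up to sign, irreducible of defect zero. So the classes of norm $1$ are, up to sign, those of weight modules. The same applies to $B'$.

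Tensoring with a term of $C$ or $C^*$ preserves $\ell$-permutation modules and does not increase the order of vertices. These functors therefore descend to adjoint functors between $\cT(B')$ and $\cT(B)$. As $C\otimes_{B'}X$ is homotopy equivalent to $W$,
\[\langle[X],[X]\rangle=\langle[C\otimes_{B'}X],[W]\rangle=\langle[W],[W]\rangle=1.\]
So $[X]=\eta[W']$ for a sign $\eta$ and a weight module $W'$ of $B'$. By uniqueness, $W'$ is $A$-stable. Let $H^i$ be the quotient of $\Hom_{B'}(W',X^i)$ by the subspace of maps that are not split injective. Its dimension is the multiplicity of $W'$ in $X^i$, so $\sum_i(-1)^i\dim H^i=\eta$.

Let $\delta'$ link $\psi'$ to $W'$. Given $(a,f,g)\in\cE_A(\psi,W)$, choose $a$-automorphisms $h$ of $C$ and $g'$ of $W'$. The formulas $y\mapsto fyh^{-1}$ and $y\mapsto gyh^{-1}$ define $a$-automorphisms $f'$ of $\psi'$ and $g_X$ of $X$. Put
\[\delta(a,f,g)=\delta'(a,f',g')\prod_i\det\bigl(y\mapsto g_X\,y\,g'^{-1}\mid H^i\bigr)^{(-1)^i\eta}.\]
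This expression is multiplicative in $(a,f,g,h,g')$. The product of determinants has degree $1$ in $g_X$ and degree $-1$ in $g'$. Hence (L1) holds, and rescaling $h$ or $g'$ has no effect. Since $C$ and $W'$ are indecomposable, any other change of $h$ or $g'$ is a rescaling combined with an automorphism of $\ell$-power order. So $\delta$ is a well-defined homomorphism.

Finally, let $a$ act on $B$ as conjugation by $u$. Then $u^{-1}h$ induces a $B$-linear automorphism of $M$. This is right multiplication by $v^{-1}$ for some $v\in B'^\times$, and $a$ acts on $B'$ as conjugation by $v$. We may therefore replace $h$ by $y\mapsto uyv^{-1}$. If $f$ and $g$ are the actions of $u$, then $f'$ and $g_X$ are the actions of $v$. Taking $g'=v$ gives $\delta(a,u,u)=\delta'(a,v,v)=1$.
\end{proof}

\section{Jordan decomposition for general linear and unitary groups}\label{sec:GL}

\subsection{Automorphisms}
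Let $p\ne\ell$ be a prime and $q=p^f$. On $\tbG=\GL_n(\overline\F_p)$, let $F_p$ raise matrix entries to the $p$-th power and let $\gamma$ be the inverse transpose. Put $F=F_p^f\gamma^{(1-\eps)/2}$, so that $\tG=\tbG^F$. The abelian group $D=\langle F_p,\gamma\rangle/\langle F\rangle$ acts on $\tG$ and on the set of $F$-stable subgroups of $\tbG$. It is cyclic if $\eps=-1$, and isomorphic to $\mathbb Z/f\times\mathbb Z/2$ if $\eps=1$. With $T=\Hom(\tG/G,k^\times)$, the group $T\rtimes(\tG\rtimes D)$ acts on $k\tG$.

For a semisimple $\ell'$-element $s$ of the dual group, let $e_s^{\tG}$ be the central idempotent of Brou\'e and Michel \cite{BM89}. A block is \emph{unipotent} if it belongs to $e_1^{\tG}$.

\subsection{Unipotent blocks}

\begin{prop}\label{unip}
Let $\psi$ be a simple module and $W$ a weight module in one unipotent block of $\tG$. If $D_0\le D$ stabilises both, then $\psi\sim_{D_0}W$.
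\end{prop}

\begin{proof}
Let $W$ correspond to $(Q,\vhi)$, and put $N=\N_{\tG D_0}(Q)$. Then $N/\N_{\tG}(Q)\cong D_0$. Suppose that $\psi$ extends to a representation $\widehat\psi$ of $\tG D_0$, and $\vhi$ to a representation $\widehat\vhi$ of $N$. For $a\in N$ put
\[\delta(a,f,g)=\rho\bigl(\widehat\psi(a)^{-1}f\bigr)^{-1}\rho\bigl(\widehat\vhi(a)^{-1}g(Q)\bigr).\]
This satisfies (L1), and satisfies (L2) for $a\in\N_{\tG}(Q)$. Lemma~\ref{basic}(iii) and (i) then give the result.

It remains to find the extensions. If $\eps=-1$ or $\ell=2$, then $H^2(D_0,k^\times)=1$ and they exist. So let $\eps=1$ and let $\ell$ be odd.

\emph{Extension of $\psi$.} By \cite{Di85}, $\psi$ occurs exactly once in the reduction of some unipotent character $\chi$. It is therefore enough to extend $\chi$ to $\tG D$. Now $\chi$ occurs in the permutation module on the $F$-stable Borel subgroups, on which $\tG D$ acts. As $F_p$ fixes every Bruhat double coset, this module has the same endomorphisms over $\tG\langle F_p\rangle$ as over $\tG$. So it contains exactly one extension of $\chi$ to $\tG\langle F_p\rangle$. Since $\chi^\gamma=\overline\chi=\chi$, that extension is $\gamma$-stable, and hence extends to $\tG D$.

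\emph{Extension of $\vhi$.} Write $\F_q^n=V_0\oplus V_+$, where $V_0$ is the fixed space of $Q$ and $V_+=[\F_q^n,Q]$. After conjugating, we may assume that both are spanned by standard basis vectors. Then $N\le(\GL(V_0)\times\GL(V_+))D_0$, and $\vhi=\vhi_0\otimes\vhi_+$ accordingly. Write $\C_{\tG}(Q)=\GL(V_0)\times C_+$. The group $C_+$ is a product of general linear groups over the endomorphism fields of non-trivial simple $\F_qQ$-modules. Each of these fields contains an $\ell$-th root of unity other than $1$, coming from the centre of the image of $Q$. So the only unipotent block of $C_+$ is the principal one \cite{FS82}.

We have $\br_Q(e_1^{\tG})=e_1^{\C_{\tG}(Q)}$ by \cite[Thm.~4.14]{BDR17}. Thus $\vhi_0$ lies in a unipotent block, and extends to $\GL(V_0)\rtimes D_0$ by the previous step. Also $\Res_{C_+}\vhi_+$ is a semisimple projective module in the principal block of $C_+/\Z(Q)$, so $C_+$ acts trivially. Hence $\vhi_+$ is a module for the group $\Aut_{\tG}(Q)$ of automorphisms of $Q$ induced by $\N_{\tG}(Q)$.

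Let $\theta$ be the $p$-Brauer character of $Q$ on $\F_q^n$. Its stabiliser in $\Aut(Q)$ is $\Aut_{\tG}(Q)$, and every element of $N$ sends $\theta$ to a Galois conjugate. So $\Aut_N(Q)/\Aut_{\tG}(Q)$ embeds in $\operatorname{Gal}(\mathbb Q(\theta)/\mathbb Q)$, which is cyclic because $\ell$ is odd. Therefore $\vhi_+$ extends to $\Aut_N(Q)$. Inflating both extensions to $N$ and taking their tensor product extends $\vhi$.
\end{proof}

\subsection{The Bonnaf\'e--Dat--Rouquier complex}
Fix a semisimple $\ell'$-element $s$ of the dual group. Its centraliser is a Levi subgroup. Let $\bL\le\tbG$ be a dual $F$-stable Levi subgroup, put $L=\bL^F$, and let $\hat s:L\to k^\times$ be the linear character given by $s$. For the unipotent radical $\bU$ of a parabolic subgroup with Levi complement $\bL$, let
\[\bY_\bU=\{x\bU\in\tbG/\bU\mid x^{-1}F(x)\in\bU F(\bU)\}.\]
Let $C_\bU$ be Rickard's complex $\mathrm G\Gamma_c(\bY_\bU,k)e_s^L$ with its contractible summands removed. For an $\ell$-subgroup $Q\le L$ put
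\[d_Q(\bU)=\dim\C_\bU(Q)-\dim\C_{\bU\cap F(\bU)}(Q).\]
This is the dimension of the corresponding variety for $\C_{\tbG}(Q)$.

\begin{thm}[Bonnaf\'e--Rouquier, Bonnaf\'e--Dat--Rouquier]\label{BDR}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $C_\bU$ induces a splendid Rickard equivalence between $k\tG e_s^{\tG}$ and $kLe_s^L$.
\item For every $\ell$-subgroup $Q\le L$, the cohomology of $C_\bU(\Delta Q)$ is concentrated in degree $d_Q(\bU)$.
\item The bimodule $H^{d_1(\bU)}(C_\bU)$ induces a Morita equivalence, and its isomorphism class does not depend on $\bU$.
\end{enumerate}
\end{thm}

Parts (i) and (iii) are \cite[Thm.~B$'$]{BR03} and \cite[Thms.~1.1 and 1.3]{BDR17}. Part (ii) is the local form of \cite[Thm.~11.7]{BR03}; see \cite[\S3.A, Thm.~4.14 and the proof of Thm.~7.6]{BDR17}. We also use the following fact from the appendix of \cite{BDR17}; see also \cite{Mi24}.
\begin{equation}\label{split}
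\parbox{0.86\textwidth}{A bounded complex of $\ell$-permutation modules, all of whose Brauer constructions have cohomology concentrated in degree $0$, is homotopy equivalent to a module in degree $0$.}
\end{equation}

The group $T\rtimes(\tG\rtimes D)$ permutes the pairs $(\bL,\hat s)$ compatibly with the idempotents $e_s^{\tG}$. Two pairs give the same idempotent exactly when they are $\tG$-conjugate. So if $\cN$ is the stabiliser of $(\bL,\hat s)$, then $\tG\cN$ is the stabiliser of $e_s^{\tG}$.

\begin{lem}\label{stable}
For a suitable $\bU$, the complex $C_\bU$ has an $\alpha$-automorphism for every $\alpha\in\cN$.
\end{lem}

\begin{proof}
Write $\bL=\prod_{\xi\in\Xi}\GL(V_\xi)$, so that $F$ permutes $\Xi$. The groups $\bU$ correspond to total orders on $\Xi$: such a group is generated by the $\bU_{\xi,\xi'}=1+\Hom(V_{\xi'},V_\xi)$ with $\xi<\xi'$. Call an order \emph{standard} if, after possibly reversing it, each $F$-orbit is an interval
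\[\xi<F\xi<\dots<F^{d-1}\xi.\]

We claim that $d_Q(\bU)$ is the same for all standard orders. The function
\[h(\xi,\xi')=\dim\C_{\bU_{\xi,\xi'}}(Q)=\dim\Hom_Q(V_{\xi'},V_\xi)\]
is symmetric because $Q$ is a $p'$-group, and $F$-invariant because $F$ centralises $Q$. Now $F$ maps $\bU_{\xi,\xi'}$ to $\bU_{F\xi,F\xi'}$ if $\eps=1$, and to $\bU_{F\xi',F\xi}$ if $\eps=-1$. So $d_Q(\bU)$ is the sum of $h$ over the unordered pairs whose order $F$ reverses if $\eps=1$, and over the remaining pairs if $\eps=-1$. For a standard order, the reversed pairs are the $\{F^j\xi,F^{d-1}\xi\}$ with $0\le j<d-1$. Each orbit thus contributes $\sum_{j=1}^{d-1}h(\xi,F^j\xi)$ to the sum over reversed pairs. This does not depend on the starting point $\xi$, and the claim follows.

Let $\bU$ and $\bU'$ be standard. By Theorem~\ref{BDR}(i),(ii) and the K\"unneth formula, \eqref{split} applies to $\Hom_k^\bullet(C_\bU,C_{\bU'})$ as a complex for $\tG\times L^{\mathrm{opp}}$. Taking fixed points, we see that homotopy classes of maps $C_\bU\to C_{\bU'}$ correspond bijectively to maps on cohomology. The same holds for each ordered pair of these two complexes. By Theorem~\ref{BDR}(iii) they are homotopy equivalent. Having no contractible summands, they are isomorphic.

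Now let $\bU$ be standard, and let $\alpha=\zeta\sigma\in\cN$ with $\zeta\in T$. Represent $\sigma$ by a bijective endomorphism $\ad(x)F_p^j\gamma^i$ of $\tbG$ with $x\in\tG$. It commutes with $F$, so $\sigma(\bU)$ is standard. The map $\bY_\bU\to\bY_{\sigma(\bU)}$ given by $\sigma$ is a universal homeomorphism, and so induces a $\sigma$-semilinear isomorphism on $\mathrm G\Gamma_c$. Moreover, the determinant maps each of these varieties to the finite group $\det\tG\cong\tG/G$. Multiplication by the locally constant function $\zeta\circ\det$ is therefore a $\zeta$-automorphism of $\mathrm G\Gamma_c$. As $\alpha$ fixes $e_s^L$, we obtain an $\alpha$-semilinear isomorphism $C_\bU\to C_{\sigma(\bU)}$. Compose it with $C_{\sigma(\bU)}\cong C_\bU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL}]
Let $\psi$ and $W$ lie in a block $B$ of $k\tG e_s^{\tG}$. By Lemma~\ref{basic}(i), it suffices to link them with respect to $A=\cN_\psi\cap\cN_W$. Take $\bU$ as in Lemma~\ref{stable}, and let $B'$ be the block of $L$ corresponding to $B$ under $C_\bU$. By Proposition~\ref{transfer}, it suffices to link any $A$-stable simple module of $B'$ to any $A$-stable weight module of $B'$.

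Twisting by $\hat s$ identifies $B'$ with a unipotent block of $L$. Since $A$ fixes $\hat s$, an element $\zeta\sigma\in A$ acts on this unipotent block simply as $\sigma$. We have $L=\prod_iL_i$, with one factor $L_i\cong\GL(V_\xi)^{F^d}\cong\GL_m(\eps^dq^d)$ for each $F$-orbit on $\Xi$, where $d$ is the length of the orbit. The group $A$ permutes these factors.

Suppose that $\sigma$ stabilises the orbit of $\xi$. After composing it with a power of $F$, we may assume that it stabilises $\GL(V_\xi)$. In a basis for which $F^d$ is standard, it acts there as some $\ad(y)F_p^j\gamma^i$. It commutes with $F^d$, so by Lang's theorem we may take $y\in L_i$. Thus $\sigma$ acts on $L_i$ as an inner automorphism times a field or graph automorphism, or a product of these.

Simple modules and weight modules of $L$ are tensor products of those of the $L_i$, since radical subgroups of a direct product are direct products. Proposition~\ref{unip} and Lemma~\ref{basic}(i) give links on each factor, and Lemma~\ref{prod} combines them.
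\end{proof}

\section{Descent to special linear and unitary groups}\label{sec:SL}

Assume now that $G/\Z(G)$ is simple with universal covering group $G$, and that $\eps=1$ if $n=2$. Put $E=D$ if $n\ge3$, and $E=\langle F_p\rangle\le D$ if $n=2$. The group $A=\tG\rtimes E$ induces all automorphisms of $G$ \cite[Thm.~2.5.1]{GLS98}. Write
\[\tG/G=K/G\times K'/G,\]
where $K/G$ is an $\ell$-group and $K'/G$ is an $\ell'$-group. Then $T=\Hom(\tG/K,k^\times)$. We descend first from $\tG$ to $K$, and then from $K$ to $G$.

\subsection{Index prime to $\ell$}

\begin{lem}\label{coprime}
Let $\tU$ and $\tV$ be indecomposable $k\tG$-modules that have the same stabiliser in $T\rtimes A$ and are linked with respect to it. For each indecomposable summand $U$ of $\Res_K\tU$ there is an indecomposable summand $V$ of $\Res_K\tV$ such that $A_U=A_V$ and $U\sim_{A_U}V$.
\end{lem}

\begin{proof}
Let $\widetilde\delta$ be a link. Call $(f,g)$ a \emph{matched pair over} $a\in A$ if $\widetilde\delta(\zeta a,f,g)=1$ for some $\zeta\in T$. Then $f$ and $g$ are $a$-automorphisms of $\Res_K\tU$ and $\Res_K\tV$.

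The algebra $\End_{kK}(\tU)$ is graded by $T$, its component of degree $\zeta$ being the space of $\zeta$-maps. The identity component is local, so the non-bijective homogeneous elements span a nilpotent ideal. The quotient $R(\tU)$ is a twisted group algebra of the cyclic $\ell'$-group $T_{\tU}$, and hence a product of copies of $k$. So $\Res_K\tU$ is multiplicity-free, and its summands $U$ correspond to the algebra homomorphisms $\rho_U:R(\tU)\to k$. The same holds for $\tV$. The matched pairs over $1$ define an algebra isomorphism $\iota:R(\tU)\to R(\tV)$. Define $V$ by $\rho_V\circ\iota=\rho_U$.

Let $a\in A_U$. Both $\tU$ and its $a$-conjugate are summands of $\Ind_K^{\tG}U$, which is a sum of twists of $\tU$. So there is a matched pair $(f,g)$ over $a$. Conjugation by this pair commutes with $\iota$ and fixes $\rho_U$, so it fixes $\rho_V$. Hence $a\in A_V$, and by symmetry $A_U=A_V$.

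Given $a$-automorphisms $f_0$ of $U$ and $g_0$ of $V$, extend them by zero on the other summands and put
\[\delta(a,f_0,g_0)=\rho_U(f^{-1}f_0)^{-1}\rho_V(g^{-1}g_0).\]
Two matched pairs over $a$ differ by one over $1$, so this does not depend on $(f,g)$. It is a homomorphism satisfying (L1).

We claim that $\rho_U(f^{-1}u)=\rho_V(g^{-1}u)$ for every $u\in k\tG$ satisfying $ux=a(x)u$ for all $x\in K$. The group $\tG/K$ acts on the space of these elements by $u\mapsto a(x)ux^{-1}$. Decomposing into eigenvectors, we may assume that $u$ is a $\zeta a$-intertwiner of $k\tG$ for some $\zeta\in T$. By Lemma~\ref{int}(i) there are two cases. If $u$ is bijective on neither module, both sides vanish. Otherwise $(u,u)$ is a matched pair over $a$. Then $(f^{-1}u,g^{-1}u)$ is one over $1$, and the two sides agree.

Taking $a=1$ and $u$ a block idempotent of $kK$, the claim shows that $U$ and $V$ lie in the same block. For general $a$ it gives (L2).
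\end{proof}

\subsection{Index a power of $\ell$}
For $\psi\in\IBr(G)$, let $\psi^+$ be the unique simple $kK$-module lying over $\psi$.

Let $W$ be the weight module of a weight $(Q,\vhi)$ of $G$, and put $N=\N_K(Q)$. Let $\beta$ be the unique block of $N/Q$ covering the block of $\vhi$. By Clifford theory, $\beta$ is Morita equivalent to the group algebra of the cyclic $\ell$-group $N_\vhi/\N_G(Q)$. A defect group $\tQ/Q$ of $\beta$ is cyclic and satisfies $\tQ\cap G=Q$. The Brauer correspondent of $\beta$ has a single simple module $\vhi^+$, and $(\tQ,\vhi^+)$ is a weight of $K$. Let $W^+$ be its weight module.

The maps $\psi\mapsto\psi^+$ and $W\mapsto W^+$ are $A$-equivariant, and their fibres are the $K$-orbits. The module $\vhi^+$ is induced from the Dade--Glauberman--Nagao correspondent of $\vhi$. So a weight module $\tW$ of $\tG$ \emph{covers} $W$ in the sense of \cite[\S2]{BS22} exactly when $W^+$ is a summand of $\Res_K\tW$.

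\begin{lem}\label{cover}
We have $\Ind_G^K\psi\sim_{A_\psi}\psi^+$ and $\Ind_G^KW\sim_{A_W}W^+$.
\end{lem}

\begin{proof}
The induced modules are indecomposable by Green's theorem. The first assertion follows from Lemma~\ref{basic}(ii), since $\psi$ occurs once in $\Res_G\psi^+$.

For the second, $P=(\Ind_G^KW)(Q)=\Ind_{\N_G(Q)}^N\vhi$ is the projective indecomposable $\beta$-module. Let $V$ be the weight module of $\beta$ with $V(\tQ)=\vhi^+$. Let $A_1$ be the stabiliser of $\beta$ in $\N_A(\tQ)$. By the Frattini argument $A_W\le KA_1$, so it suffices to find a link for $A_1$. Both $P$ and $V$ are uniserial, with the simple $\beta$-module as head. By Lemma~\ref{basic} there is an $A_1$-link $\delta_1$ from $P$ to $V$.

A block idempotent $b$ of $kK$ that acts as $1$ on $\Ind_G^KW$ acts as $1$ on $P$ through $\br_Q(b)$. So it does on $V$, and hence on $\vhi^+=W^+(\tQ)$. Thus $\Ind_G^KW$ and $W^+$ lie in the same block.

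Given $(a,f,g)\in\cE_{A_1}(\Ind_G^KW,W^+)$, choose an $a$-automorphism $h$ of $V$ with $h(\tQ)=g(\tQ)$, and put $\delta(a,f,g)=\delta_1(a,f(Q),h)$. This is a well-defined homomorphism satisfying (L1). If $f$ and $g$ are the actions of a unit $u$ inducing $a$, then by Lemma~\ref{int} the element $u_Q$ gives a unit of $\beta$ inducing $a$. As $(u_Q)_{\tQ}=u_{\tQ}$, we may take $h=u_Q$. This gives (L2).
\end{proof}

\begin{lem}\label{fix}
If $G\le J\le\tG$, then $K$ fixes every block of $J$.
\end{lem}

\begin{proof}
Every block of $\tG$ contains a character $\chi$ in the Lusztig series of an $\ell'$-element \cite[Thm.~9.12]{CE04}. A non-trivial character of $\tG/G$ of $\ell$-power order moves $\chi$ to a different series. As $\tG/J$ is cyclic, the number of constituents of $\Res_J\chi$ is therefore prime to $\ell$, and $K$ fixes each of them. Every block of $J$ contains such a constituent.
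\end{proof}

\subsection{Correcting the block-free bijection}

\begin{thm}[Feng--C.~Li--Zhang]\label{FLZ}
There are a block-preserving $T\rtimes E$-equivariant bijection $\tOm:\IBr(\tG)\to\Alp(\tG)$ and an $A$-equivariant bijection $\Omega_0:\IBr(G)\to\Alp(G)$ such that $\tOm(\tpsi)$ covers $\Omega_0(\psi)$ whenever $\tpsi$ lies over $\psi$.
\end{thm}

The map $\tOm$ is that of \cite[\S6]{FLZa}, which rests on the work of Alperin--Fong and An. That it preserves blocks is recorded in \cite[\S4]{FLZb}. The map $\Omega_0$ is obtained from $\tOm$ and \cite[Thms.~7.1 and 8.1]{FLZa} by the construction in the proof of \cite[Thm.~3.3]{BS22}. Nothing is asserted here about blocks of $G$.

\begin{prop}\label{correct}
Let $\psi\in\IBr(G)$, and put $Z=\Z(G)\cap\ker\psi$. There is a $\tG$-conjugate $W$ of $\Omega_0(\psi)$ such that $A_W=A_\psi$, the group $Z$ acts trivially on $W$, and $\psi\sim_{A_\psi}W$ as $k[G/Z]$-modules.
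\end{prop}

\begin{proof}
\emph{Step 1: the choice of $W$.} Let $\tpsi\in\IBr(\tG)$ lie over $\psi$, and put $\tW=\tOm(\tpsi)$. These modules lie in one block and have the same stabiliser in $T\rtimes A$. They are linked, by Theorem~\ref{GL} and Lemma~\ref{basic}(i). Apply Lemma~\ref{coprime} to the summand $\psi^+$ of $\Res_K\tpsi$. The summands of $\Res_K\tW$ are the $K'$-conjugates of $\Omega_0(\psi)^+$. So there is a $K'$-conjugate $W$ of $\Omega_0(\psi)$ such that $\psi^+$ and $W^+$ have the same stabiliser in $A$ and are linked with respect to it.

The $K$-orbits of $\psi$ and $W$ thus have the same stabiliser in $A$. So do their $K'$-orbits, because $\Omega_0$ is equivariant. Since $K/G$ and $K'/G$ are coprime direct factors of $\tG/G$, each of $\psi$ and $W$ is the only point common to its $K$-orbit and its $K'$-orbit. Hence $A_W=A_\psi$. By Lemma~\ref{cover}, there is an $A_\psi$-link $\delta_K$ from $\Ind_G^K\psi$ to $\Ind_G^KW$.

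\emph{Step 2: the block.} By Lemma~\ref{fix}, the groups $G$ and $K$ have the same block idempotents. So $\psi$ and $W$ lie in one block $kGb$. The $\ell'$-part of $Z$ therefore acts trivially on $W$. Its $\ell$-part lies in the vertex of $W$, so it acts trivially too. Denote images modulo $Z$ by bars. Then $\psi$ and $W$ lie in the block $\overline B=k\overline G\,\overline b$, by \cite[Thms.~9.9 and 9.10]{Na98}.

\emph{Step 3: the link.} An $a$-automorphism $f$ of a $kG$-module induces the $a$-automorphism $a\otimes f:x\otimes v\mapsto a(x)\otimes f(v)$ of the induced module. Put
\[\delta(a,f,g)=\delta_K(a,a\otimes f,a\otimes g).\]
This satisfies (L1). As $A_\psi/\tG_\psi$ is abelian, Lemma~\ref{basic}(iii) reduces us to checking (L2) for those $a\in\tG_\psi$ that act on $\overline B$ as inner automorphisms. It suffices to find an $a$-intertwiner $u$ of $kK$ that lies in $kGb$ and maps to a unit of $\overline B$. Indeed, $a\otimes u$ is then multiplication by $u$, and (L2) for $\delta_K$ applies by Lemma~\ref{int}(i).

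For $a\in G$ take $u=ab$. So $a\mapsto\delta(a,\overline u,\overline u)$ is a character of a subgroup of $\tG/G$ with values in $k^\times$. We may therefore assume that $J=G\langle a\rangle$ has index $r>1$ over $G$, with $r$ prime to $\ell$.

Let $v\in\overline B^\times$ induce $a$. Then $z=\overline a^{-1}v$ is a central unit of $k\overline J\,\overline b$, and $z^r\in\Z(\overline B)^\times$. Every unit of the local ring $\Z(\overline B)$ has an $r$-th root, so we may assume that $z^r=\overline b$. The central idempotent $r^{-1}\sum_{i=0}^{r-1}z^i$ lifts to a central idempotent $e$ of $kJb$, because $Z$ is central in $J$. By Lemma~\ref{fix}, $K$ centralises $e$. As $\tG/G$ is abelian, $K$ also centralises the component $e'$ of $e$ on the coset $a^{-1}G$. The element $u=rae'$ is an $a$-intertwiner of $kK$, lies in $kGb$, and maps to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
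Let $S=\PSL_n(\eps q)$ be simple. The case $\ell=p$ is \cite[Thm.~C]{Sp13}. The groups with exceptional Schur multiplier are
\[\PSL_2(4),\ \PSL_2(9),\ \PSL_3(2),\ \PSL_3(4),\ \PSL_4(2),\ \PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\]
by \cite[Table~6.1.3]{GLS98}. They satisfy the condition at all primes by \cite[Prop.~4.6]{FLZb}. Since $\PSU_2(q)\cong\PSL_2(q)$, we may assume that we are in the setting of this section.

For one $\psi$ in each $A$-orbit on $\IBr(G)$, choose $W$ as in Proposition~\ref{correct} and put $\Omega(\psi)=W$. As $A_W=A_\psi$, this extends to an $A$-equivariant map $\Omega:\IBr(G)\to\Alp(G)$. It is bijective, because $W$ lies in the $A$-orbit of $\Omega_0(\psi)$. By transport of structure, the conclusion of Proposition~\ref{correct} holds for every pair $(\psi,\Omega(\psi))$. In particular, $\Omega$ preserves blocks.

The universal $\ell'$-covering group of $S$ is $X=G/\mathrm O_\ell(\Z(G))$. Its blocks, Brauer characters and weights are identified with those of $G$, and $A$ induces all of $\Aut(X)$. In the notation of \eqref{ibaw} we have $\overline X=G/Z$, and the groups $\Gamma$ and $A_\psi$ induce the same outer automorphisms of the block of $\psi$. So $\psi\sim_\Gamma\Omega(\psi)$ by Lemma~\ref{basic}(i), and Proposition~\ref{triples} gives \eqref{ibaw}.
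\end{proof}

\begin{thebibliography}{BDR17}

\bibitem[Al87]{Al87} J.~L. Alperin, Weights for finite groups, Proc. Sympos. Pure Math. 47, Part 1 (1987), 369--379.

\bibitem[BP20]{BP20} R. Boltje and P. Perepelitsky, $p$-permutation equivalences between blocks of group algebras, arXiv:2007.09253.

\bibitem[BDR17]{BDR17} C. Bonnaf\'e, J.-F. Dat and R. Rouquier, Derived categories and Deligne--Lusztig varieties II, Ann. of Math. 185 (2017), 609--670.

\bibitem[BR03]{BR03} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, Publ. Math. IH\'ES 97 (2003), 1--59.

\bibitem[Br85]{Br85} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.

\bibitem[BM89]{BM89} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, J. Reine Angew. Math. 395 (1989), 56--67.

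\bibitem[BS22]{BS22} J. Brough and B. Sp\"ath, A criterion for the inductive Alperin weight condition, Bull. Lond. Math. Soc. 54 (2022). Numbering as in arXiv:2009.02074.

\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge Univ. Press, 2004.

\bibitem[CS15]{CS15} M. Cabanes and B. Sp\"ath, On the inductive Alperin--McKay condition for simple groups of type $\mathsf A$, J. Algebra 442 (2015), 104--123.

\bibitem[Da73]{Da73} E.~C. Dade, Block extensions, Illinois J. Math. 17 (1973), 198--272.

\bibitem[Di85]{Di85} R. Dipper, On the decomposition numbers of the finite general linear groups II, Trans. Amer. Math. Soc. 292 (1985), 123--133.

\bibitem[FLZa]{FLZa} Z. Feng, C. Li and J. Zhang, Equivariant correspondences and the inductive Alperin weight condition for type $\mathsf A$, Trans. Amer. Math. Soc. 374 (2021). Numbering as in arXiv:2008.05645.

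\bibitem[FLZb]{FLZb} Z. Feng, C. Li and J. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf A$, J. Algebra (2023). Numbering as in arXiv:2008.06206.

\bibitem[FLZc]{FLZc} Z. Feng, Z. Li and J. Zhang, Jordan decomposition for weights and the blockwise Alperin weight conjecture, Adv. Math. 408 (2022); arXiv:2103.00377.

\bibitem[FLZd]{FLZd} Z. Feng, Z. Li and J. Zhang, Morita equivalences and the inductive blockwise Alperin weight condition for type $\mathsf A$, Trans. Amer. Math. Soc. 376 (2023); arXiv:2104.02539.

\bibitem[FS82]{FS82} P. Fong and B. Srinivasan, The blocks of finite general linear and unitary groups, Invent. Math. 69 (1982), 109--153.

\bibitem[GLS98]{GLS98} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Lin18]{Lin18} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras}, Vols. I and II, Cambridge Univ. Press, 2018.

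\bibitem[Ma14]{Ma14} G. Malle, On the inductive Alperin--McKay and Alperin weight conjecture for groups with abelian Sylow subgroups, J. Algebra 397 (2014), 190--208.

\bibitem[MM20]{MM20} A. Marcus and V.-A. Minuta, Blockwise relations between triples, and derived equivalences for wreath products, arXiv:2008.11549.

\bibitem[Mi24]{Mi24} S.~K. Miller, Relatively endotrivial complexes, arXiv:2402.08042.

\bibitem[Na98]{Na98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge Univ. Press, 1998.

\bibitem[NT11]{NT11} G. Navarro and P.~H. Tiep, A reduction theorem for the Alperin weight conjecture, Invent. Math. 184 (2011), 529--565.

\bibitem[OAI26]{OAI26} OpenAI, The blockwise Alperin weight conjecture, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Ri96]{Ri96} J. Rickard, Splendid equivalences: derived categories and permutation modules, Proc. London Math. Soc. 72 (1996), 331--358.

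\bibitem[Ru20]{Ru20} L. Ruhstorfer, Derived equivalences and equivariant Jordan decomposition, arXiv:2010.04468.

\bibitem[Ru21]{Ru21} L. Ruhstorfer, Quasi-isolated blocks and the Alperin--McKay conjecture, arXiv:2103.06394.

\bibitem[Sp13]{Sp13} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, J. Group Theory 16 (2013), 159--220.

\bibitem[Sp17]{Sp17} B. Sp\"ath, Inductive conditions for counting conjectures via character triples, in \emph{Representation Theory --- Current Trends and Perspectives}, Eur. Math. Soc., 2017, 665--680.

\bibitem[Zh26]{Zh26} B. Zhang, On the inductive blockwise Alperin weight condition for type $\mathsf B$ and type $\mathsf C$, arXiv:2609.24774.

\end{thebibliography}

\end{document}
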